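\documentclass[a4paper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\Wh}{W_{\mathrm{hex}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sD}{\mathsf D}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Formation of hexagonal grids and path integration\\ in a finite network of noisy grid cells}
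\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the network of $N$ noisy neurons whose mean-field limit is the Fokker--Planck model of grid cells of Carrillo, Holden and Solem. For a connectivity made of a constant and three resonant modes, we show that a convex modulation function forces every stable non-constant stationary state to be an exact hexagonal pattern, whatever its amplitude and the noise level. Then, for general even connectivities, we prove that the finite network avoids the unstable states and approaches the stable ones in polylogarithmic time, from arbitrary initial conditions. Last, we prove that a non-degenerate stable pattern moves by a fixed linear function of the displacement of the animal, plus a Brownian error of variance of order $t/N$ with explicit covariance. Together, these results establish the continuous attractor mechanism of grid cells from the microscopic equations, for an explicit family of inhibitory networks which need not be close to a bifurcation.
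\end{abstract}

\section{Introduction}

A grid cell fires when the animal crosses the vertices of a triangular lattice \cite{HF}. The continuous attractor explanation of this fact \cite{BF1,Co} has three parts. Recurrent inhibition makes a hexagonal pattern appear on the neural sheet. The velocity of the animal translates this pattern, so that its phase records the position. Finally, neural noise corrupts this record only slowly. The purpose of this article is to prove all three statements for a finite network of noisy neurons.

Let $\T=\R^2/\Lambda$ be a flat torus. We write $\av{f}$ for the average of $f$ over $\T$, and convolutions are taken with the normalised measure. Let $e_1,\dots,e_4$ be the vectors $(\pm1,0),(0,\pm1)$. At each point of the mesh $n^{-1}\Lambda/\Lambda$ we place one neuron of each orientation preference $\beta\in\{1,\dots,4\}$. There are $N=4n^2$ neurons, with labels $(x_i,\beta_i)$, and their activities $s_i\geq0$ solve
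\begin{equation}\label{eq:net}
\begin{aligned}
ds_i&=\Big[\Phi\big(u^N(x_i,t)+B+e_{\beta_i}\cdot v(t)\big)-s_i\Big]dt+\sqrt{2\sigma}\,dw_i+d\ell_i,\\
u^N(x,t)&=\frac1N\sum_{j=1}^NW^{\beta_j}(x-x_j)\,s_j(t),\qquad W^\beta=W(\cdot-re_\beta).
\end{aligned}
\end{equation}
Here the $w_i$ are independent Brownian motions, $\sigma>0$, and $\ell_i$ is the reflection term at $s_i=0$. The function $\Phi$ is the modulation function, $W$ is the connectivity, $r\geq0$ is the size of the shifts and $v(t)\in\R^2$ is the velocity of the animal. We absorb the constant input $B$ into $\Phi$ and take $B=0$. As $N\to\infty$ on a bounded time interval, the densities of the four populations solve \cite{CCS}
\begin{equation}\label{eq:PDE}
\partial_t\rho^\beta=-\partial_s\Big(\big[\Phi(u+e_\beta\cdot v)-s\big]\rho^\beta\Big)+\sigma\partial_s^2\rho^\beta,\qquad
u=\frac14\sum_\beta W^\beta*\int_0^\infty s\rho^\beta ds,
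\end{equation}
with no flux at $s=0$.

System \eqref{eq:PDE} was proposed in \cite{CHS}, where its hexagonal states were found numerically. Local bifurcations from the homogeneous state were obtained in \cite{CRS1}, and fluctuations on bounded time intervals in \cite{Cl}. Our starting point is the work of Carrillo, Roux and Solem \cite{CRS2}. They construct global classical solutions and prove stability of stationary states under a smallness condition on the coupling, or when the state is homogeneous; see also the review \cite{CR}. These results leave open which pattern the network forms, and whether it can use this pattern to navigate.

More is known on related models. Near onset, the competition between stripes and hexagons is decided by amplitude equations \cite{EC,DSS}. That rectification favours hexagons has been argued numerically and by perturbation theory \cite{Do,So}. The diffusion of the phase was computed formally in \cite{BF2,KE}. It was proved, on the time scale $N$, for plane rotators \cite{BGP} and for Hawkes processes on a circle \cite{AN}; see \cite{LP} for fronts. These theorems concern a one-dimensional phase without velocity input, and initial conditions attracted by the stable manifold under the limit dynamics.

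Let us describe our setting and results. Throughout, we assume:
\begin{itemize}
\item[(H)] $W\in C^\infty(\T)$ is even; $\Phi\in C^\infty(\R)$ is non-negative and Lipschitz, with $\Phi'>0$; and either $W\leq0$ or $\Phi$ is bounded.
\end{itemize}
Let $\pi_b$ be the probability measure on $\R_+$ with density proportional to $e^{-(s-b)^2/2\sigma}$, let $F(b)$ be its mean, and set $G=F\circ\Phi$ and $\bar W=\frac14\sum_\beta W^\beta$. When $v=0$, the stationary states of \eqref{eq:PDE} are $\rho^\beta(x,\cdot)=\pi_{\Phi(u(x))}$, where
\begin{equation}\label{eq:stat}
u=\bar W*G(u).
\end{equation}
We identify a stationary state with $u$. The operator $T_uy=\bar W*(G'(u)y)$ is compact and self-adjoint on $L^2(G'(u)dx)$, and $T_u\partial_ju=\partial_ju$.

\begin{definition}[Stability and grids]
A stationary state $u$ is \emph{unstable} if $T_u$ has an eigenvalue larger than $1$, and \emph{weakly stable} otherwise. It is a \emph{grid} if it is weakly stable and even, and if $(\partial_1u,\partial_2u)$ is a basis of $\ker(I-T_u)$. We say that {\rm(S)} holds if every weakly stable state is a translate of a grid.
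\end{definition}

By Lemma \ref{lm:roots}, a state is unstable exactly when the linearised dynamics has an exponentially growing mode.

In Section \ref{sec:2} we consider the planar analogue of the ring model \cite{BBS}. Let $k_1,k_2,k_3$ be non-zero wave vectors of $\T$, of equal length and with zero sum, and let
\[
\Wh(x)=-J_0+2J_1\sum_{j=1}^3\cos(k_j\cdot x),\qquad J_0\geq0,\quad J_1>0.
\]
These modes can form stripes, rectangles, triangles, and hexagonal arrays of bumps or of holes. We call \emph{hexagon} a function $c+a\sum_j\cos(k_j\cdot x)$ with $a>0$.

\begin{theorem}[Selection of hexagons]\label{thm:A}
Assume that $\Phi$ is convex, and let $\sigma>0$ be arbitrary.
\begin{enumerate}
\item If $\bar W=\Wh$, every weakly stable state is a constant or a translate of a hexagon. There is exactly one constant state $c_0$, and it is unstable if and only if $J_1G'(c_0)>1$.
\item If moreover $J_1$ lies outside a null set, which depends on $J_0,\sigma,\Phi$, every weakly stable hexagon is a grid.
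\item Fix such a $J_1$, with $J_1G'(c_0)>1$ and $J_0>6J_1$. Then {\rm(S)} holds for all $W$ and $r$ such that $\|W-\Wh\|_\infty+r$ is small enough. As this quantity tends to $0$, the weakly stable states approach uniformly the set of translates of the weakly stable hexagons of $\Wh$.
\end{enumerate}
\end{theorem}

We turn to the finite network, for a general $W$. We fix $\alpha\in(0,\frac12]$ and $p\geq1$. We allow \emph{any} deterministic initial condition and measurable velocity with
\[
0\leq s_i(0)\leq N,\qquad \sup_t|v(t)|\leq N^{-\alpha}.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its probability is at least $1-C_kN^{-k}$ for every $k$, uniformly in these data. We set $t_N=(\log N)^{18}$. Sections \ref{sec:3} and \ref{sec:4} lead to the next result, which needs no non-degeneracy assumption.

\begin{theorem}[Formation of stable patterns]\label{thm:B}
Let $\varepsilon>0$. W.o.p., for every $T\in[t_N,N^p]$, the set of times $t\leq T$ at which $u^N(\cdot,t)$ is at uniform distance more than $\varepsilon$ from the set of weakly stable states has measure at most $T/\log N$.
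\end{theorem}

Section \ref{sec:5} describes the motion of the pattern.

\begin{theorem}[Path integration]\label{thm:C}
Assume {\rm(S)}. There are a random grid $u_*$ and a random $\theta_0\in\R^2$, both known at time $t_N$, and an independent standard planar Brownian motion $\mathcal B$, such that w.o.p., for all $t\in[t_N,N^p]$,
\[
\big\|u^N(\cdot,t)-u_*(\cdot-\Theta(t))\big\|_\infty\leq(\log N)^C\big(N^{-\alpha}+tN^{-3\alpha}\big),
\]
where
\[
\Theta(t)=\theta_0+\sG\int_{t_N}^tv(\tau)\,d\tau+\frac1{\sqrt N}\,\sD^{1/2}\,\mathcal B(t-t_N).
\]
The matrices $\sG$ and $\sD>0$ are the explicit functions of $u_*$ given in \eqref{eq:GD}.
\end{theorem}

\begin{corollary}[The network is a module of grid cells]\label{cor:main}
Let $\Phi$ be convex, let $W=\Wh$ with $J_0,J_1$ as in part 3 of Theorem \ref{thm:A}, and let $r>0$ be small enough. Then the conclusion of Theorem \ref{thm:C} holds and $\sG$ is invertible. As $r\to0$, $u_*$ approaches the translates of hexagons and $\sG/r$ approaches the positive multiples of the identity.
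\end{corollary}

For instance, take $\Phi(u)=\log(1+e^{u+B})$, any $\sigma>0$, and $J_0>6J_1>6$. Then $J_1G'(c_0)>1$ for all large $B$, because $c_0+B\to\infty$ and $G'(c_0)\to1$. The corollary says that, up to logarithms and as long as $t\ll\min(N,N^{3\alpha})$, the input of each neuron is a nearly hexagonal periodic function of the position $\int v$ of the animal. With $\alpha=\frac13$ this covers paths of length almost $N^{2/3}$. When $\alpha>\frac13$, the error on the time scale $N$ is asymptotically Brownian. When $\alpha=\frac12$, the approximation remains valid almost up to time $N^{3/2}$.

\begin{remark}[Scope and methods]
Hypothesis {\rm(H)} allows smooth approximations of the rectifier, but not the rectifier itself. We verify {\rm(S)} only near $\Wh$, and the powers of $\log N$ are not optimised. The Lyapunov functional of Section \ref{sec:4} combines the noiseless one \cite{CG,Ho} with one-sided $L^1$ distances in the manner of Kruzhkov \cite{Kr}. The escape from unstable states adapts the coupling of two trajectories used in non-convex optimisation by Jin et al.\ \cite{Jin}. The definition of a phase by an adjoint null vector is classical, see \cite{BGP,KE}.
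\end{remark}

\section{Selection of hexagonal stationary states}\label{sec:2}

We have $F(b)=b+\sqrt\sigma\,\lambda(-b/\sqrt\sigma)$, where $\lambda$ is the hazard rate of the standard Gaussian law. Sampford \cite{Sa} proved that $0<\lambda'<1$ and $\lambda''>0$ on $\R$. Hence $F'>0$ and $F''>0$. In this section $\Phi$ is convex, so that $G'>0$ and $G''>0$.

\subsection{Two inequalities for three resonant modes}

Let $(\vartheta_1,\vartheta_2,\vartheta_3)$ be uniformly distributed among the triples of angles with sum $\varphi$ modulo $2\pi$. Any two of these angles are independent. Let $a_1,a_2,a_3>0$, let $\Gamma$ be a primitive of $G$, and set
\[
u=c+\sum_ja_j\cos\vartheta_j,\qquad\mathcal P(a,\varphi)=\E\,\Gamma(u).
\]
Let $\varepsilon>0$ be a lower bound for $G''$ on $[c-\sum a_j,c+\sum a_j]$.

\begin{lemma}\label{lm:phase}
The function $\mathcal P$ is even in $\varphi$, $\partial_\varphi\mathcal P<0$ on $(0,\pi)$, and $\partial_\varphi^2\mathcal P(a,0)<0<\partial_\varphi^2\mathcal P(a,\pi)$.
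\end{lemma}

\begin{proof}
The function $\varepsilon u^3/6$ contributes $\frac\varepsilon4a_1a_2a_3\cos\varphi$, plus a constant. After subtracting it from $\Gamma$, it is enough to prove that $\mathcal P$ is even and non-increasing on $[0,\pi]$ when $\Gamma'''\geq0$. Up to terms which depend on at most two of the angles, and whose means do not depend on $\varphi$, $\Gamma(u)$ equals
\[
\int_{[0,\pi]^3}\Gamma'''\Big(c+\sum_ja_j\cos t_j\Big)\prod_j\big(a_j\sin t_j\,\1_{|\vartheta_j|<t_j}\big)\,dt.
\]
The mean of $\prod_j\1_{|\vartheta_j|<t_j}$ is the value at $\varphi$ of the convolution of three centred arcs. On the circle, a convolution of even functions which are non-increasing on $[0,\pi]$ has the same two properties.
\end{proof}

The second inequality says that the weakest mode is amplified more than the others.

\begin{lemma}\label{lm:ampl}
If $\varphi=0$ and $a_3\leq\min(a_1,a_2)$, then
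\begin{equation}\label{eq:ampl}
\E\Big[G(u)\Big(\frac{\cos\vartheta_3}{a_3}-\frac{\cos\vartheta_1}{a_1}\Big)\Big]\geq\frac{\varepsilon a_2}4\Big(\frac{a_1}{a_3}-\frac{a_3}{a_1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
There is equality for $G=\varepsilon u^2/2$. It is therefore enough to show that the left-hand side is non-negative when $G'$ is non-decreasing.

{\bf Step 1. A random walk with three steps.-} Write $a_1=l_2l_3$, $a_2=l_3l_1$ and $a_3=l_1l_2$ with $l_j>0$. The hypothesis means that $l_3\geq\max(l_1,l_2)$. Let $Z_1,Z_2,Z_3$ be independent and uniform on the circles of radii $l_1,l_2,l_3$ in $\R^2$. We take for $\vartheta_1,\vartheta_2,\vartheta_3$ the oriented angles of the pairs $(Z_2,Z_3)$, $(Z_3,Z_1)$ and $(Z_1,Z_2)$. With $Y=Z_1+Z_3$,
\[
u=\mathrm{const}+\tfrac12|Y|^2+l_2|Y|\cos\gamma,\qquad
\frac{\cos\vartheta_3}{a_3}-\frac{\cos\vartheta_1}{a_1}=\frac{Z_2}{l_2^2}\cdot\Big(\frac{Z_1}{l_1^2}-\frac{Z_3}{l_3^2}\Big),
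\]
where the angle $\gamma$ from $Y$ to $Z_2$ is uniform and independent of $(Z_1,Z_3)$. An integration by parts in $\gamma$ gives $\E_\gamma[G(u)Z_2]=l_2^2\,\E_\gamma[G'(u)\sin^2\gamma]\,Y$. The left-hand side of \eqref{eq:ampl} is thus
\[
l_1l_3\big(l_1^{-2}-l_3^{-2}\big)\,\E\big[G'(u)\sin^2\gamma\,\cos\vartheta_2\big].
\]

{\bf Step 2. Positivity for each $\gamma$.-} Fix $\gamma$. Then $G'(u)$ is a non-decreasing function of the distance from $|Y|$ to $y_0=-l_2\cos\gamma$. It is therefore a constant minus a positive mixture of functions $\1_{|Y|\in J}$, where the intervals $J$ are centred at $y_0\leq l_3$. Since $\E\cos\vartheta_2=0$, it remains to prove that $\E[\1_{|Y|\in J}\cos\vartheta_2]\leq0$.

We have $|Y|^2=l_1^2+l_3^2+2l_1l_3\cos\vartheta_2$, so $|Y|$ ranges over $[l_3-l_1,l_3+l_1]$. Let $[y_-,y_+]$ be the intersection of this range with $J$, assumed non-empty. Both intervals have their midpoint at most $l_3$, and so does their intersection. Hence $l_3-l_1\leq y_-\leq l_3$, $y_+\leq2l_3-y_-$, and
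\[
y_-^2+y_+^2\leq2l_3^2+2(l_3-y_-)^2\leq2(l_1^2+l_3^2).
\]
The corresponding values $t_\pm$ of $\cos\vartheta_2$ satisfy $t_-+t_+\leq0$. It follows that
\[
\E[\1_{|Y|\in J}\cos\vartheta_2]=\frac1\pi\int_{t_-}^{t_+}\frac{t\,dt}{\sqrt{1-t^2}}\leq0.\qedhere
\]
\end{proof}

\subsection{Classification of the weakly stable states}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $V$ be the span of the six functions $\cos(k_j\cdot x)$, $\sin(k_j\cdot x)$, and let $\mathsf P$ be the orthogonal projection on $V$. Then $\Wh*f=-J_0\av f+J_1\mathsf Pf$. The constant states solve $c+J_0G(c)=0$, which has exactly one root $c_0$. The top eigenvalue of $T_{c_0}$ is $J_1G'(c_0)$.

Any stationary state has the form $u=c+\sum a_j\cos\vartheta_j$, with $a_j\geq0$ and $\vartheta_j=k_j\cdot x+\varphi_j$. For $x$ uniform on $\T$, these angles are distributed as above, with $\varphi=\sum\varphi_j$. Put $g=G'(u)$. By \eqref{eq:stat}, $u-c$ is a critical point on $V$ of $\mathcal H(\phi)=\av{\phi^2}/2J_1-\av{\Gamma(c+\phi)}$. The Hessian there is
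\[
\mathcal Q(\phi)=J_1^{-1}\av{\phi^2}-\av{g\phi^2}.
\]
If $\phi\in V$ and $\av{g\phi}=0$, then $\av{g\phi\,T_u\phi}=J_1\av{(\mathsf P(g\phi))^2}\geq J_1\av{g\phi^2}^2/\av{\phi^2}$. Therefore $u$ is unstable as soon as $\mathcal Q(\phi)<0$ for one such $\phi$.

{\bf Step 1. States with a vanishing amplitude.-} In this case one of the phases is free, and we choose it so that $\varphi=0$. Suppose that $a_1>0=a_2=a_3$. The equation $a_1=2J_1\av{G(u)\cos\vartheta_1}$ and an integration by parts give $J_1^{-1}=\av{g(1-\cos2\vartheta_1)}$. The function $\phi=\cos\vartheta_2+\cos\vartheta_3$ satisfies $\av{g\phi}=0$, $\av{\phi^2}=1$ and $\av{g\phi^2}=\av{g(1+\cos\vartheta_1)}$. Thus
\[
\mathcal Q(\phi)=-\av{g(\cos\vartheta_1+\cos2\vartheta_1)}=-a_1\av{G''(u)\sin^2\vartheta_1\,(1+\cos\vartheta_1)}<0,
\]
and stripes are unstable. The case $a_1,a_2>0=a_3$ cannot occur, since it would give
\[
0=\av{G(u)\cos\vartheta_3}=\av{G(u)\cos\vartheta_1\cos\vartheta_2}=a_1a_2\av{G''(u)\sin^2\vartheta_1\sin^2\vartheta_2}>0.
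\]

{\bf Step 2. States with three positive amplitudes.-} Now $(a_j,\varphi_j)$ are local coordinates on $V$, in which $\mathcal H=\sum a_j^2/4J_1-\mathcal P(a,\varphi)$. By Lemma \ref{lm:phase}, $\varphi\in\{0,\pi\}$. After a translation, $\varphi_1=\varphi_2=0$ and $u$ is even. If $\varphi=\pi$, the odd function $\phi=\partial_{\varphi_1}u$ satisfies $\av{g\phi}=0$ and $\mathcal Q(\phi)=-\partial_\varphi^2\mathcal P(a,\pi)<0$, so $u$ is unstable. If $\varphi=0$, order the modes so that $a_3$ is the smallest amplitude. The left-hand side of \eqref{eq:ampl} vanishes, because $a_j=2J_1\av{G(u)\cos\vartheta_j}$ for all $j$. Hence $a_1=a_3$, and likewise $a_2=a_3$. This proves part 1.

{\bf Step 3. Non-degeneracy.-} Let $u$ be a stationary hexagon of amplitude $a$. The kernel of $I-T_u$ lies in $\R\oplus V$. There, $T_u$ commutes with the permutations of the $\vartheta_j$ and with $\vartheta\mapsto-\vartheta$. The isotypic components are
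\begin{align*}
V_0&=\mathrm{span}\Big(1,\sum\cos\vartheta_j\Big),&V_1&=\Big\{\sum z_j\cos\vartheta_j:\sum z_j=0\Big\},\\
V_2&=\R\sum\sin\vartheta_j,&V_3&=\Big\{\sum z_j\sin\vartheta_j:\sum z_j=0\Big\}=\mathrm{span}(\partial_1u,\partial_2u).
\end{align*}
On $V_1$ and on $V_2$, which are irreducible, $T_u$ is the scalar $J_1\av{g\phi^2}/\av{\phi^2}$. It is less than $1$ if $\mathcal Q(\phi)>0$. On $V_2$ this holds by Lemma \ref{lm:phase}. For the amplitudes $(a+t,a,a-t)$ with $t>0$ small, Lemma \ref{lm:ampl} gives $a_1^{-1}\partial_{a_1}\mathcal H-a_3^{-1}\partial_{a_3}\mathcal H\geq\varepsilon t$. Letting $t\to0$ we get $\mathcal Q(\cos\vartheta_1-\cos\vartheta_3)\geq\varepsilon a$, which settles $V_1$.

For $V_0$, let $u_a=c(a)+a\sum\cos\vartheta_j$, where the smooth function $c(a)$ is the unique solution of $c+J_0\av{G(u_a)}=0$. Put $A(a)=2\av{G(u_a)\cos\vartheta_1}/a$, which does not depend on $J_1$. The stationary hexagons are the solutions of $a(1-J_1A(a))=0$ with $a>0$, and $I-T_u$ is invertible on $V_0$ if and only if $A'(a)\neq0$. By Sard's theorem, $1/J_1$ is a regular value of $A$ for almost every $J_1$. This proves part 2.

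{\bf Step 4. Perturbation.-} Let $u_l$ be weakly stable states for even kernels $\bar W_l\to\Wh$ uniformly. For large $l$ we have $\bar W_l\leq0$, hence $0\leq G(u_l)\leq G(0)$. Along a subsequence, $u_l$ converges uniformly to a stationary state $u$ of $\Wh$. The self-adjoint operators $G'(u_l)^{1/2}T_{u_l}G'(u_l)^{-1/2}$ converge in norm on $L^2$. So $u$ is weakly stable and, after a translation, it is a hexagon and a grid. Moreover $\dim\ker(I-T_{u_l})\leq2$ for large $l$. The functions $\partial_1u_l,\partial_2u_l$ are independent, since $\av{\partial_iu_l\,\partial_ju}\to\av{\partial_iu\,\partial_ju}$.

It remains to show that a translate of $u_l$ is even. Translate $u_l$ by $o(1)$ so as to minimise locally its $L^2$ distance to $u$. Then $\av{u_l\nabla u}=0$. The function $y_l=u_l-u_l(-\,\cdot)$ is orthogonal to $\ker(I-T_u)$. As it is a difference of two solutions of \eqref{eq:stat}, $\|(I-T_u)y_l\|_{L^2}=o(\|y_l\|_{L^2})$. Hence $y_l=0$ for large $l$. Since the sequence was arbitrary, part 3 follows.
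\end{proof}

\section{Linearisation of the finite network}\label{sec:3}

From now on only (H) is assumed, and $N$ is large. We set
\[
L=(\log N)^2,\qquad\eta=N^{-\alpha}\log N.
\]
Thus $t_N=L^9$, and $e^{-cL}$ is smaller than any power of $N$. We write $\|\cdot\|$ for the norm of the algebra $X=H^5(\T)$. The constants $c,C>0$ never depend on $N$, on the initial condition, on $v$, or on the small parameters called $\delta$. All times are at most $N^p$; as $p$ is arbitrary, we ignore the right endpoint. By (H), the values of $\Phi$ in \eqref{eq:net} lie in a fixed interval $[0,\bar b]$.

\subsection{A single neuron}

For a continuous path $w$ and a bounded measurable drift $b(t)$, the reflected equation
\[
ds=(b(t)-s)dt+\sqrt{2\sigma}\,dw+d\ell
\]
is solved path by path with the Skorokhod map, and so is \eqref{eq:net}. All the drifts below lie in a fixed compact interval. Let $s,s'$ be two solutions with the same noise and with drifts $b,b'$. While $s>s'$, $s$ is not reflected and $d(s-s')\leq(b-b'-(s-s'))dt$. This has three consequences for $t\geq t_0$:
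\begin{gather}
(s-s')_+(t)\leq e^{-(t-t_0)}(s-s')_+(t_0)+\int_{t_0}^te^{-(t-\tau)}(b-b')_+d\tau;\label{eq:c1}\\
\text{if }b\leq b'-\delta,\text{ then }s(t)\leq s'(t)\text{ for }t\geq t_0+\log(1+s(t_0)/\delta);\label{eq:c2}\\
\text{if }s(t_0)=s'(t_0),\text{ then }|s-s'|(t)\leq2\sup_{t_0\leq t'\leq t}\Big|\int_{t_0}^{t'}(b-b')d\tau\Big|.\label{eq:c3}
\end{gather}

We extend the Brownian motions to negative times. For a constant $b$, let $\bar s^b$ be the stationary solution, obtained by sending the initial time to $-\infty$. It has law $\pi_b$, and it is non-decreasing and $1$-Lipschitz in $b$. We write $\bar s_i^b$ when the noise is $w_i$. Let
\[
I^b(t,\tau)=\1\{\bar s^b>0\text{ on }[t-\tau,t]\},\qquad p_b(\tau)=\E I^b(t,\tau).
\]
The next lemma says that a neuron remembers its input back to its last visit to $0$.

\begin{lemma}\label{lm:path}
Suppose that $\bar s^{b_0-\delta}\leq s,s'\leq\bar s^{b_0+\delta}$ on $[t-T,t]$, and put $\Delta(\tau)=(b-b')(t-\tau)$. Then
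\[
\Big|(s-s')(t)-\int_0^Te^{-\tau}I^{b_0}(t,\tau)\Delta\,d\tau\Big|\leq2\int_0^Te^{-\tau}\big(I^{b_0+\delta}-I^{b_0-\delta}\big)(t,\tau)|\Delta|\,d\tau+e^{-T}|s-s'|(t-T).
\]
\end{lemma}

\begin{proof}
Let $\tau_\pm$ be the time elapsed at $t$ since the last zero of $\bar s^{b_0\pm\delta}$, truncated at $T$. Then $\tau_-\leq\tau_+$. On $(t-\tau_-,t]$ neither $s$ nor $s'$ is reflected, so their difference solves a linear equation. On $[t-\tau_+,t-\tau_-]$ we use \eqref{eq:c1}, noting that $s=s'=0$ at $t-\tau_+$ if $\tau_+<T$. Finally, $I^{b_0}(t,\cdot)$ equals $1$ on $[0,\tau_-)$ and $0$ on $(\tau_+,T]$.
\end{proof}

By Girsanov's theorem and Pinsker's inequality, the laws of $\bar s^b$ and $\bar s^{b'}$ on an interval of length $\tau$ satisfy
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\leq C(1+\tau)|b-b'|.
\end{equation}
Since $\pi_b$ has a bounded density, we also have $0\leq p_b(\tau)-p_b(\tau+h)\leq1-p_b(h)\leq C\sqrt h$. If $f'$ and $f''$ are bounded, Lemma \ref{lm:path} with $T\to\infty$ and \eqref{eq:TV} give
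\begin{equation}\label{eq:chi}
\partial_b\,\pi_b(f)=\int_0^\infty\chi_b^f(\tau)d\tau,\qquad\text{where}\quad\chi_b^f(\tau)=e^{-\tau}\,\E\big[f'(\bar s^b(0))\,I^b(0,\tau)\big].
\end{equation}

The measures $\pi_b$ have Gaussian tails, and $s_i(t)\leq\bar s_i^{\bar b}(t)+Ne^{-t}$ by \eqref{eq:c1}. A union bound over times in $N^{-2}\mathbb Z$ and the modulus of continuity of Brownian motion show that w.o.p.
\begin{equation}\label{eq:apriori}
\max_i\bar s_i^b(t)\leq\log N\quad(t\geq0),\qquad\frac1N\sum_is_i(t)+\|u^N(t)\|\leq C\quad(t\geq L).
\end{equation}
In the same ranges, w.o.p.\ each $\bar s_i^b$ and $s_i$ moves by at most $N^{-1/2}$ during a time $N^{-2}$.

\subsection{Reduction to a Volterra equation}

Fix a stationary state $u_*$, and put $b_*=\Phi(u_*)$, $m_*=G(u_*)$ and $g=G'(u_*)$. We call a function $f=f^\beta(x,s)$ \emph{admissible} if it is smooth and if $\partial_sf$ is bounded together with all its derivatives. For $\theta\in\R^2$, define
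\[
\mu_\theta(t)(f)=\frac1N\sum_if^{\beta_i}(x_i-\theta,s_i(t)),\qquad\rho(f)=\frac14\sum_\beta\av{\pi_{b_*}(f^\beta)},\qquad\nu_\theta=\mu_\theta-\rho.
\]
Let $b_i=b_*(x_i-\theta)$. We define $\xi_\theta$ like $\nu_\theta$, with $s_i$ replaced by the independent processes $\bar s_i^{b_i}$. We also write $\chi^{f,\beta}_\delta(x,\tau)$ for $\chi_b^{f^\beta(x,\cdot)}(\tau)$ at $b=b_*(x)+\delta$.

\begin{lemma}\label{lm:conc}
Let $f$ be admissible. W.o.p., for all $\theta$, $t\geq0$, $\tau\in[0,L]$, $\delta$ in a fixed compact interval and $\phi$ in the unit ball of $H^3(\T)$, we have $|\xi_\theta(t)(\phi f)|\leq C\eta$ and
\[
\Big|\frac1N\sum_i(\phi\,\partial_sf^{\beta_i})\big(x_i-\theta,\bar s_i^{b_i+\delta}(t)\big)I_i^{b_i+\delta}(t,\tau)-\frac{e^\tau}4\sum_\beta\av{\phi\,\chi_\delta^{f,\beta}(\cdot,\tau)}\Big|\leq C(1+\tau)\eta.
\]
\end{lemma}

\begin{proof}
Since $\sum_k(1+|k|)|\hat\phi_k|\leq C$, it suffices to prove the bounds for $\phi=e^{ik\cdot x}$ with an extra factor $1+|k|$. On the mesh, and up to a constant phase, there are only $n^2$ such functions. For fixed parameters, each sum has independent sub-Gaussian terms. It is within $N^{-1/2}\log N$ of its mean outside an event of probability $Ce^{-cL}$. By \eqref{eq:TV}, the mean is a Riemann sum of a function with Lipschitz constant $C(1+\tau)(1+|k|)$, and the mesh size is $CN^{-1/2}$.

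We take a union bound over a net of step $N^{-2}$ in $(\theta,t,\tau,\delta)$, with $\theta$ modulo $\Lambda$. In a cell of this net, the factors $f$ and $\partial_sf$ vary by at most $CN^{-1/2}$. The indicators are monotone in the drift and in the time interval. In a cell, each lies between two fixed indicators whose means differ by at most $CL/N$, and we apply the same concentration bound to these.
\end{proof}

We fix a finite list of admissible functions, stable under multiplication by $\1_{\beta=\beta_0}$, which contains $s$ and, when $u_*$ is a grid, the test functions of Section \ref{sec:5}. We set
\[
\|\nu\|_*=\sup\{|\nu(\phi f)|:\ \|\phi\|\leq1,\ f\text{ in the list}\}.
\]
Let $\mathcal W\nu(x)$ be the value of $\nu$ on the function $(x',s)\mapsto W^\beta(x-x')s$. Then $\|\mathcal W\nu\|\leq C\|\nu\|_*$. Given $\theta$, we write
\[
y=u^N(\cdot+\theta)-u_*=\mathcal W\nu_\theta,\qquad z^\beta=y+e_\beta\cdot v.
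\]
The linear response to the input $z$ is
\[
\mathcal Kz(t)(f)=\frac14\sum_\beta\int_0^L\av{\chi_0^{f,\beta}(\cdot,\tau)\,\Phi'(u_*)\,z^\beta(t-\tau)}d\tau.
\]

\begin{lemma}\label{lm:lin}
W.o.p., for all $\theta$, $\delta\in[\eta,1]$ and $t\geq2L$, if $\|y\|\leq\delta$ on $[t-2L,t]$, then
\[
\max_i|s_i(t)-\bar s_i^{b_i}(t)|\leq C\delta,\qquad\|\nu_\theta(t)-\xi_\theta(t)-\mathcal Kz(t)\|_*\leq C\delta^2.
\]
\end{lemma}

\begin{proof}
On $[t-2L,t]$ the drift of neuron $i$ is $b_i+(\Phi'(u_*)z^{\beta_i})(x_i-\theta)+O(\delta^2)$. It is within $C_0\delta$ of $b_i$. By \eqref{eq:c2} and \eqref{eq:apriori}, $s_i$ lies between the processes $\bar s_i^{b_i\pm2C_0\delta}$ on $[t-L,t]$. This gives the first bound, and hence
\[
f(s_i)-f(\bar s_i^{b_i})=\partial_sf(\bar s_i^{b_i})(s_i-\bar s_i^{b_i})+O(\delta^2).
\]
We insert Lemma \ref{lm:path}, multiply by $\phi$ and average over $i$. By Lemma \ref{lm:conc} for the function $s$ and by \eqref{eq:TV}, the average of $I_i^{b_i+2C_0\delta}-I_i^{b_i-2C_0\delta}$ is at most $C(1+\tau)\delta$. The error terms thus contribute $O(\delta^2)$. In the main term we use Lemma \ref{lm:conc} for each $\beta$, with the multiplier $\phi\,\Phi'(u_*)z^\beta(t-\tau)$. The result is $\mathcal Kz(t)(\phi f)+O(\eta\delta)$.
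\end{proof}

Applying $\mathcal W$, we obtain under the same hypothesis
\begin{equation}\label{eq:Volterra}
y(t)=\int_0^LK(\tau)y(t-\tau)d\tau+\zeta(t)+O(\delta^2),\qquad K(\tau)y=\bar W*\big(e^{-\tau}p_{b_*}(\tau)\Phi'(u_*)y\big).
\end{equation}
Here $\zeta=\mathcal W\big(\xi_\theta+\mathcal K(e_\beta\cdot v)\big)$ satisfies $\|\zeta\|\leq C\eta$, and $\|K(\tau)\|\leq Ce^{-\tau}$.

\subsection{The resolvent}

Let $\hat K$ be the Laplace transform of $K$. We call \emph{root} a number $\lambda$, with $\mathrm{Re}\,\lambda>-1$, at which $I-\hat K(\lambda)$ is not invertible on $X$. Let $R$ be the resolvent kernel, defined by $R=K+K\star R$, where $\star$ is the convolution in time.

\begin{lemma}\label{lm:roots}
The roots are real and isolated, and there is a positive root if and only if $u_*$ is unstable. If $u_*$ is a grid, then $R(t)=P+O(e^{-\gamma t})$ for some $\gamma\in(0,1)$, where $P$ takes its values in $\mathrm{span}(\partial_1u_*,\partial_2u_*)$.
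\end{lemma}

\begin{proof}
The Ornstein--Uhlenbeck process killed at $0$ is symmetric with respect to $\pi_b$. By the spectral theorem, $p_b(\tau)=\int_0^\infty e^{-k\tau}\mathfrak m_b(dk)$ for a probability measure $\mathfrak m_b$. Therefore
\[
\hat K(\lambda)y=\bar W*(\omega_\lambda y),\qquad\omega_\lambda=\Phi'(u_*)\int\frac{\mathfrak m_{b_*}(dk)}{\lambda+1+k}.
\]
By \eqref{eq:chi}, $\omega_0=g$ and $\hat K(0)=T_{u_*}$. The operator $\hat K(\lambda)$ is compact and analytic in $\lambda$, with norm at most $C/|\lambda+1|$. By the analytic Fredholm theorem, $(I-\hat K)^{-1}$ is meromorphic. If $y=\hat K(\lambda)y\neq0$, then $\av{\overline{\omega_\lambda}|y|^2}=\av{\overline{\omega_\lambda y}\;\bar W*(\omega_\lambda y)}$ is real. Since $\mathrm{Im}\,\omega_\lambda$ has everywhere the sign of $-\mathrm{Im}\,\lambda$, the root $\lambda$ is real.

For $\lambda\geq0$, the top of the spectrum of $\hat K(\lambda)$ is $\sup_m\av{m\,\bar W*m}/\av{m^2/\omega_\lambda}$. It is continuous in $\lambda$, strictly decreasing while positive, and tends to $0$. This gives the criterion for positive roots.

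Let $u_*$ be a grid. For small $\gamma$, the only root in $\{\mathrm{Re}\,\lambda\geq-\gamma\}$ is $0$. If this pole were not simple, there would exist $y_0\neq0$ in $\ker(I-T_{u_*})$ and $y_1$ such that $(I-T_{u_*})y_1=\bar W*(\omega_0'y_0)$, with $\omega_0'=\partial_\lambda\omega_\lambda|_{\lambda=0}<0$. Multiplying by $g\overline{y_0}$ and integrating would give $0=\av{\omega_0'|y_0|^2}$, which is false. So the pole is simple, and its residue $P$ takes its values in $\ker(I-T_{u_*})$. The transform of $R-K$ is $\hat K^2(I-\hat K)^{-1}=O(|\lambda|^{-2})$, and we conclude by moving the line of inversion to $\mathrm{Re}\,\lambda=-\gamma$.
\end{proof}

\begin{proposition}\label{prop:Duhamel}
Let $u_*$ be a grid. W.o.p., the following holds for all $\theta$, $t_0\geq2L$ and $\eta\leq\delta\leq\delta'\leq1$. If $\|y\|\leq\delta$ on $[t_0-2L,t_0]$, there is $\theta'\in\R^2$ with $|\theta'|\leq C\delta$ such that
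\[
y(t)=-\theta'\cdot\nabla u_*+y^{\rm lin}(t)+O\big(\delta e^{-\gamma(t-t_0)}+L\delta'^2\big),\qquad y^{\rm lin}(t)=\zeta(t)+\int_{t_0}^tR(t-\tau)\zeta(\tau)d\tau,
\]
as long as $t_0\leq t\leq t_0+8L$ and $\|y\|\leq\delta'$ on $[t_0,t]$. Moreover $\|y^{\rm lin}(t)\|\leq CL\eta$.
\end{proposition}

\begin{proof}
Let $f_0(t)=\int_{t_0-L}^{t_0}K(t-\tau)y(\tau)d\tau=O(\delta e^{-(t-t_0)})$. Changing the truncation in \eqref{eq:Volterra} costs $O(e^{-L})$, so
\[
y(t)=\int_{t_0}^tK(t-\tau)y(\tau)d\tau+f_0(t)+\zeta(t)+O(\delta'^2).
\]
We solve this equation with $R$, use Lemma \ref{lm:roots}, and define $\theta'$ by $-\theta'\cdot\nabla u_*=P\int_{t_0}^\infty f_0$.
\end{proof}

\section{Formation of patterns from arbitrary initial conditions}\label{sec:4}

\subsection{A Lyapunov functional along the network}

Given a deterministic drift $b(x,t)\in[0,\bar b]$, let $\varrho[b](x,t)$ be the law of a neuron with drift $b(x,\cdot)$ started from $\pi_0$ at time $L$, and let $m[b]$ be its mean. This law is stochastically between $\pi_0$ and $\pi_{\bar b}$.

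The mean is Lipschitz in time. Indeed, realise the neuron as $S\geq\bar s^0$, with the same noise. The function $S-\bar s^0$ is continuous and of bounded variation, so its differential does not charge $\{S=0\}\subset\{S=\bar s^0\}$. Since $b\geq0$, the reflection terms then satisfy $d\ell\leq d\ell^0$. By stationarity $\E\,d\ell^0=F(0)dt$, and thus $|\partial_tm[b]|\leq C$.

We evaluate these deterministic maps at the random drift $b=\Phi(u^N)$, and call the results $\varrho$ and $m$.

\begin{lemma}\label{lm:LLN}
W.o.p., $\|u^N(t)-\bar W*m(t)\|\leq N^{-c}$ for all $t\geq2L$.
\end{lemma}

\begin{proof}
It suffices to consider $t\in N^{-2}\mathbb Z$. By \eqref{eq:c1}, we may drop $v$ from the drifts and restart all the neurons from $0$ at time $t-L$, at a cost $O(\eta)$. The same holds for the neurons which define $m$. By \eqref{eq:apriori}, $b$ is $C$-Lipschitz in $x$. Divide $\T\times[t-L,t]$ into cells of side about $h=N^{-1/6}$. Replace $b$ on each cell by its average, rounded to a multiple of $h$. Its time primitives change by at most $CLh$. By \eqref{eq:c3}, so do all the activities and $m$.

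There are at most $\exp(CLh^{-3}\log N)$ step functions of this kind. For each of them the neurons are independent. Arguing with Fourier series as in Lemma \ref{lm:conc}, the field that they generate is within $Ch$ of its mean in $X$, outside an event of probability $CNe^{-cNh^2}$. Since $Nh^2=N^{2/3}$ and $h^{-3}=N^{1/2}$, this holds w.o.p.\ for all step functions at once. Hence $u^N(t)$ is within $C(Lh+\eta)$ of $N^{-1}\sum_iW^{\beta_i}(\cdot-x_i)m(x_i,t)$. This is a Riemann sum for $\bar W*m$, and $m$ is Lipschitz in $x$ by \eqref{eq:c1}.
\end{proof}

Let $d(x,t)$ be the Wasserstein distance of order one between $\varrho(x,t)$ and $\pi_{b(x,t)}$.

\begin{lemma}\label{lm:Lyap}
W.o.p., $\int_{2L}^T\av{d^2}dt\leq C(1+TN^{-c})$ for all $T\geq2L$.
\end{lemma}

\begin{proof}
Write $u=u^N$, and fix a constant $U\geq1+\sup|u|$ by \eqref{eq:apriori}. For $|k|\leq U$ define
\[
D_k^\pm(x,t)=\int_0^\infty\Big(\varrho(x,t)\big((s,\infty)\big)-\pi_{\Phi(k)}\big((s,\infty)\big)\Big)_\pm ds.
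\]
This is the minimum of $\E(S-S')_\pm$ over the couplings of the two laws. We run an optimal coupling with a common noise and apply \eqref{eq:c1}, which gives
\[
D_k^\pm(t+h)\leq e^{-h}D_k^\pm(t)+\int_t^{t+h}\big(\Phi(u)-\Phi(k)\big)_\pm d\tau.
\]
Moreover $D_k^+-D_k^-=m-G(k)$. Both functions are therefore Lipschitz in time, and almost everywhere
\[
\partial_tD_k^+\leq-D_k^+\quad\text{if }k\geq u,\qquad\partial_tD_k^+=\partial_tm+\partial_tD_k^-\leq\partial_tm-D_k^-\quad\text{if }k<u.
\]
The functions $D_k^\pm$ are bounded and Lipschitz in $k$, and $d=D_u^++D_u^-$. Integrating in $k$, we get
\[
\partial_t\int_{-U}^UD_k^+dk\leq(u+U)\partial_tm-\int_u^UD_k^+dk-\int_{-U}^uD_k^-dk\leq(u+U)\partial_tm-cd^2.
\]
Since $\bar W$ is even, the bounded functional
\[
\mathcal E=\av{\int_{-U}^UD_k^+dk-Um-\frac12m\,\bar W*m}
\]
satisfies $\mathcal E'\leq\av{(u-\bar W*m)\partial_tm}-c\av{d^2}$. We conclude with Lemma \ref{lm:LLN}.
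\end{proof}

We call an integer $j\geq4$ \emph{calm} if $\int_{(j-2)L}^{(j+1)L}\av{d^2}dt\leq L^{-7}$. By Lemma \ref{lm:Lyap},
\begin{equation}\label{eq:count}
\#\{j\leq T/L+1:\ j\text{ is not calm}\}\leq CL^7(1+TN^{-c}).
\end{equation}

\begin{lemma}\label{lm:calm}
W.o.p., for every calm $j$ there is $u_j$, in a fixed compact subset of $X$, such that
\[
\|u_j-\bar W*G(u_j)\|+\sup_{|t-jL|\leq L}\|u^N(t)-u_j\|\leq CL^{-3}.
\]
\end{lemma}

\begin{proof}
Let $t_1=(j-2)L$. By the Cauchy--Schwarz inequality, $\int_{t_1}^{t_1+3L}\av d\,dt\leq2L^{-3}$. Take $f(s)=\sqrt{1+s^2}$. Since $f'(0)=0$,
\[
|\partial_t\varrho(f)|=\big|(\varrho-\pi_b)\big(\sigma f''+(b-s)f'\big)\big|\leq Cd,\qquad|\varrho(f)-\pi_b(f)|\leq d.
\]
The map $b\mapsto\pi_b(f)$ has a positive derivative. Define $b_0(x)\in[0,\bar b]$ by $\pi_{b_0(x)}(f)=\varrho(x,t_1)(f)$. It follows that $\av{|b(t)-b_0|}\leq C(L^{-3}+\av{d(t)})$ on $[t_1,t_1+3L]$. By \eqref{eq:c1}, $\av{|m(t)-F(b_0)|}\leq CL^{-3}$ for $|t-jL|\leq L$. Lemma \ref{lm:LLN} then bounds the second term, with $u_j=\bar W*F(b_0)$. For the first, choose a time in this window with $\av d\leq L^{-3}$, and use $|m-G(u^N)|\leq d$.
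\end{proof}

\subsection{Escape from the unstable states}

\begin{proposition}\label{prop:escape}
Let $u_*$ be unstable. There is $\delta>0$ such that, w.o.p., no integer $j\geq4$ satisfies $\sup_{|t-jL|\leq L}\|u^N(t)-u_*\|\leq\delta$.
\end{proposition}

\begin{proof}
By a union bound we may fix $j$. We move the origin of time to $jL$. By Lemma \ref{lm:roots}, there are $\lambda>0$ and a real $\phi\neq0$ with $\hat K(\lambda)\phi=\phi$. Choose $\lambda'\in(0,\lambda)$ which is not a root.

{\bf Step 1. One Gaussian coordinate.-} Consider the Cameron--Martin path $h=(h_i)$ defined by
\[
\sqrt{2\sigma}\,\dot h_i=(\Phi'(u_*)\phi)(x_i)\,\1_{[0,1]}(t).
\]
Its squared norm is of order $N$. We can write $w=w^\perp+Ah$, where $A$ is a centred Gaussian variable of variance of order $1/N$, independent of $w^\perp$. Let $E$ be the set of noise paths for which $\|u^N-u_*\|\leq\delta$ on $[-L,L]$, $|A|\leq\delta$, and the bounds of \eqref{eq:apriori} and Lemma \ref{lm:conc} hold. All these conditions but the first hold w.o.p. We shall prove that, for $\delta$ small,
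\begin{equation}\label{eq:thin}
w\in E\ \text{ and }\ w+\epsilon h\in E\quad\Longrightarrow\quad|\epsilon|\leq Ce^{-\lambda'L}.
\end{equation}
Conditioning on $w^\perp$ then gives $\mathbb P(E)\leq C\sqrt Ne^{-\lambda'L}$, which is enough.

{\bf Step 2. The equation for the difference.-} The network driven by $w+\epsilon h$ is the network driven by $w$, with the additional drift $\epsilon\sqrt{2\sigma}\dot h_i$. Here $|\epsilon|\leq2\delta$, and the two networks coincide up to time $0$. In this proof, let $y$ be the difference of their fields on $[0,L]$, extended by $0$ for $t>L$, and let $z=y+\epsilon\phi\1_{[0,1]}$.

On $[-L,L]$, both drifts of neuron $i$ are within $C_0\delta$ of $b_*(x_i)$. By \eqref{eq:c2}, both activities lie between the processes $\bar s_i^{b_*(x_i)\pm2C_0\delta}$ on $[0,L]$. The difference of the drifts is $(\Phi'(u_*)z)(x_i)+O(\delta\|y\|)$. We apply Lemma \ref{lm:path} with $T=t$ and average as in the proof of Lemma \ref{lm:lin}. For $e=y-K\star z$ we find
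\[
\|e(t)\|\leq C\delta\int_0^t(1+\tau)e^{-\tau}\big(\|y\|+\|z\|\big)(t-\tau)\,d\tau\qquad(0\leq t\leq L).
\]
For $t>L$ we only use $\|e(t)\|\leq C$. On $\R_+$,
\begin{equation}\label{eq:z}
z-K\star z=\epsilon\phi\1_{[0,1]}+e.
\end{equation}

{\bf Step 3. Proof of \eqref{eq:thin}.-} Let $[\,\cdot\,]$ be the norm of $L^2(\R_+,e^{-2\lambda't}dt;X)$. By Step 2 and Young's inequality, $[e]\leq C\delta([z]+|\epsilon|)+Ce^{-\lambda'L}$. The operator $(I-\hat K)^{-1}$ is bounded on the vertical line of abscissa $\lambda'$. Plancherel's theorem and \eqref{eq:z} thus give $[z]\leq C(|\epsilon|+[e])$. For $\delta$ small we deduce
\[
[e]\leq C\delta|\epsilon|+Ce^{-\lambda'L}.
\]
Now take the Laplace transform of \eqref{eq:z} at $\lambda$, multiply by $\omega_\lambda\phi$ and integrate over $\T$. The left-hand side vanishes, since $\bar W*(\omega_\lambda\phi)=\phi$. As $\lambda>\lambda'$, we obtain
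\[
|\epsilon|\,\frac{1-e^{-\lambda}}\lambda\av{\omega_\lambda\phi^2}\leq C\|\hat e(\lambda)\|\leq C[e]\leq C\delta|\epsilon|+Ce^{-\lambda'L}.
\]
This gives \eqref{eq:thin} for $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (H), the set $\mathcal S$ of stationary states is compact in $X$. The set $\mathcal S_0$ of weakly stable states is closed in $\mathcal S$. By compactness, the functions $u_j$ of Lemma \ref{lm:calm} are within $o(1)$ of $\mathcal S$, uniformly in $j$.

The points of $\mathcal S$ at distance at least $\varepsilon/2$ from $\mathcal S_0$ form a compact set of unstable states. Cover it by finitely many balls centred in it, each with half the radius given by Proposition \ref{prop:escape}. By that proposition and Lemma \ref{lm:calm}, w.o.p.\ no $u_j$ has its nearest stationary state in one of these balls. Hence, w.o.p.,
\begin{equation}\label{eq:near}
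\mathrm{dist}_X(u^N(t),\mathcal S_0)\leq\varepsilon\qquad\text{whenever $j$ is calm and }|t-jL|\leq L.
\end{equation}
By \eqref{eq:count}, the other times in $[0,T]$ have measure at most $CL^8(1+TN^{-c})$. For $T\geq L^9$ this is at most $T/\log N$. Since $X$ embeds in $C^0(\T)$, the theorem follows.
\end{proof}

\subsection{Capture by a grid}

Let $u_*$ be a grid, and let $u$ be close to its orbit in $X$. Translate $u$ so as to minimise $\|u-u_*\|$. Then $u-u_*$ is orthogonal to the kernel of the Fredholm operator $I-T_{u_*}$, so that $\|u-u_*\|\leq C\|u-\bar W*G(u)\|+C\|u-u_*\|^2$. Thus, in a neighbourhood of the orbit,
\begin{equation}\label{eq:isolated}
\min_\theta\|u-u_*(\cdot-\theta)\|\leq C\|u-\bar W*G(u)\|.
\end{equation}
Under (S), the compact set $\mathcal S_0$ is therefore a finite union of orbits. We choose one grid in each.

\begin{proposition}\label{prop:trap}
Assume {\rm(S)}. W.o.p.\ one of these grids $u_*$ has the following property: for every interval $J\subset[t_N/2,N^p]$ of length at most $7L$, there is $\theta$ such that $\|u^N-u_*(\cdot-\theta)\|\leq CL^2\eta$ on $J$.
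\end{proposition}

\begin{proof}
By \eqref{eq:count} there is a calm $j\leq CL^7$. We apply \eqref{eq:near} with $\varepsilon$ small, then Lemma \ref{lm:calm} and \eqref{eq:isolated}. With $t_0=(j+1)L$ and $\delta=L^{-2}$, we find $u_*$ and $\theta$ such that
\begin{equation}\label{eq:window}
\|u^N-u_*(\cdot-\theta)\|\leq\delta\quad\text{on }[t_0-2L,t_0].
\end{equation}

Suppose now that \eqref{eq:window} holds for some $t_0$, some $\theta$ and some $\delta\in[L^2\eta,L^{-2}]$. We use Proposition \ref{prop:Duhamel} with $\delta'=M\delta$. As long as $\|y\|\leq M\delta$, it gives $\|y\|\leq C(\delta+L\eta+LM^2\delta^2)$. This is less than $M\delta$ for a suitable constant $M$ and large $N$. By continuity, $\|y\|\leq M\delta$ on $[t_0-2L,t_0+8L]$. On $[t_0+L,t_0+3L]$, the same proposition gives
\[
\|u^N-u_*(\cdot-\theta-\theta')\|\leq C\big(L\eta+\delta e^{-\gamma L}+L\delta^2\big)\leq\delta/2.
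\]
So \eqref{eq:window} holds at time $t_0+3L$, with $\max(\delta/2,L^2\eta)$ in place of $\delta$. After $O(\log N)$ steps, well before $t_N/2$, it holds with $\delta=L^2\eta$ at every step. Each interval $J$ lies in one of the corresponding intervals $[t_0-2L,t_0+8L]$.
\end{proof}

\section{Path integration}\label{sec:5}

\subsection{The gain and the diffusion matrix}

Let $\mathcal M(x)=\int_0^\infty e^{-(2xk+k^2)/2\sigma}dk$, and define $h_b$ by
\[
h_b'(s)=1-\frac{\mathcal M(s-b)}{\mathcal M(-b)}\in[0,1],\qquad\pi_b(h_b)=0.
\]
We have $x\mathcal M-\sigma\mathcal M'=\sigma$ and $F(b)=b+\sigma/\mathcal M(-b)$. Therefore
\begin{equation}\label{eq:Poisson}
\sigma h_b''+(b-s)h_b'=F(b)-s,\qquad h_b'(0)=0.
\end{equation}
An integration by parts gives $\pi_b(h_b'f')=\sigma^{-1}\pi_b((s-F(b))f)=(\partial_b\pi_b)(f)$. Taking $f=s$ and then $f=h_b$, we get
\begin{equation}\label{eq:kappa}
\pi_b(h_b')=F'(b),\qquad\kappa(b):=\pi_b(h_b'^2)=-\pi_b(\partial_bh_b),\qquad0<\kappa\leq F'.
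\end{equation}

Let $u_*$ be a grid. Put $q^\beta=(W*\nabla m_*)(\cdot+re_\beta)$, so that $\frac14\sum_\beta q^\beta=\nabla u_*$. The matrix $\sA=\av{\kappa(b_*)\Phi'(u_*)\nabla u_*\otimes\nabla u_*}$ is positive definite. We define
\begin{equation}\label{eq:GD}
\sG=-\frac14\sA^{-1}\sum_\beta\av{gq^\beta}\otimes e_\beta,\qquad\sD=\frac\sigma2\,\sA^{-1}\sum_\beta\av{\kappa(b_*)\,q^\beta\otimes q^\beta}\sA^{-1}.
\end{equation}

\begin{proposition}\label{prop:GD}
We have $\sA\sG=\frac r2\av{G''(u_*)\nabla u_*\otimes\nabla u_*}+O(r^3)$, with a constant which depends only on $W,\Phi,\sigma$. Moreover $\sD\geq2\mathsf J^{-1}$, where $\mathsf J=\sigma^{-1}\av{F'(b_*)\nabla b_*\otimes\nabla b_*}$.
\end{proposition}

The matrix $\mathsf J$ is the Fisher information on the phase carried by one neuron. The second claim is thus the analogue for \eqref{eq:net} of the information--diffusion inequality of Burak and Fiete \cite{BF2}.

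\begin{proof}
Let $U=W*m_*$. Taylor's formula gives $\frac14\sum q^\beta\otimes e_\beta=\frac r2\nabla^2U+O(r^3)$ and $\nabla^2U=\nabla^2u_*+O(r^2)$. The first claim follows by an integration by parts. Next, $\frac14\sum q^\beta\otimes q^\beta\geq\nabla u_*\otimes\nabla u_*$ and $\sA=\av{\kappa\nabla u_*\otimes\nabla b_*}$. By the Cauchy--Schwarz inequality for matrices and \eqref{eq:kappa},
\[
\sD\geq2\sigma\sA^{-1}\av{\kappa\nabla u_*\otimes\nabla u_*}\sA^{-1}\geq2\sigma\av{\kappa\nabla b_*\otimes\nabla b_*}^{-1}\geq2\mathsf J^{-1}.\qedhere
\]
\end{proof}

\subsection{Long-time behaviour of the phase}

We write $\tO(Y)$ for a quantity which is w.o.p.\ bounded by $L^CY$, uniformly in time. Let $-\beta$ be the orientation opposite to $\beta$. The reflection $(\mathcal If)^\beta(x,s)=f^{-\beta}(-x,s)$ acts on test functions, and by duality on measures. Since $u_*$ and $W$ are even, $\mathcal I\rho=\rho$, and $\mathcal W$, $\mathcal K$ and $R$ commute with the reflection. We shall use the admissible, vector-valued function
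\[
\psi^\beta(x,s)=q^\beta(x)\,h_{b_*(x)}(s).
\]
With $\nabla$ acting on $x$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:psi}
\rho(\psi)=0,\qquad\rho(\nabla\psi)=-\sA,\qquad\mathcal I\psi=-\psi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $u_*$ be the grid whose orbit is nearest to $u^N(t_N/2)$. W.o.p.\ it is the grid of Proposition \ref{prop:trap}. We define a phase, derive its equation, and show that the quadratic terms in this equation average out.

{\bf Step 1. Definition of the phase.-} Consider the open set of configurations $(s_i)$ such that $\|\nu_{\tilde\theta}\|_*<\delta_0$ for some $\tilde\theta$, where $\delta_0$ is a small constant. By \eqref{eq:psi} and the implicit function theorem, the equation
\[
\mu_\theta(\psi)=0
\]
has a unique solution $\theta$ in a ball of fixed radius around $\tilde\theta$, and $|\theta-\tilde\theta|\leq C\|\nu_{\tilde\theta}\|_*$. Two choices of $\tilde\theta$ are close modulo the discrete group of periods of $u_*$, because $\|u^N-u_*(\cdot-\tilde\theta)\|\leq C\delta_0$. So $\theta$ is a smooth function of the configuration, modulo these periods.

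Let $\theta(t)$ be a continuous lift for $t\geq\frac34t_N$, stopped if $\inf_{\tilde\theta}\|\nu_{\tilde\theta}\|_*$ reaches $\delta_0/2$, and set to $0$ if this infimum is initially larger. By Proposition \ref{prop:trap} and Lemma \ref{lm:lin}, w.o.p.\ neither occurs. Moreover $\theta(t)$ varies by $\tO(\eta)$ on intervals of length $5L$, and $\nu:=\nu_{\theta(t)}(t)$ satisfies
\begin{equation}\label{eq:small}
\|\nu\|_*+\|u^N(t)-u_*(\cdot-\theta(t))\|=\tO(\eta).
\end{equation}

{\bf Step 2. The equation for the phase.-} Write $\mu=\rho+\nu$ and $\sA_N=-\mu(\nabla\psi)=\sA-\nu(\nabla\psi)$. An index $i$ on $\psi$ means evaluation at $(\beta_i,x_i-\theta,s_i)$. Implicit differentiation gives
\begin{align*}
\partial_{s_i}\theta&=-\frac1N\sA_N^{-1}\partial_s\psi_i,\\
\partial_{s_i}^2\theta&=-\sA_N^{-1}\Big[\frac1N\partial_s^2\psi_i-\frac2N\nabla\partial_s\psi_i\,\partial_{s_i}\theta+\mu(\nabla^2\psi)(\partial_{s_i}\theta,\partial_{s_i}\theta)\Big].
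\end{align*}
The first derivative vanishes at $s_i=0$, so the reflection terms do not appear in It\^o's formula. Summed over $i$, the last two terms are $N^{-1}$ times combinations, with bounded coefficients, of the entries of $\mu(\nabla\partial_s\psi\otimes\partial_s\psi)$ and $\mu(\nabla^2\psi)$. These test functions are odd under $\mathcal I$, so $\rho$ vanishes on them. Their contribution is $\tO(\eta/N)=\tO(\eta^3)$.

Put $y=\mathcal W\nu$ and $z^\beta=y+e_\beta\cdot v$. By It\^o's formula and \eqref{eq:Poisson},
\[
d\theta=-\sA_N^{-1}\mu\Big(q\,(m_*-s)+\partial_s\psi\,\big[\Phi(u_*+z)-\Phi(u_*)\big]\Big)dt+\tO(\eta^3)dt+dM,
\]
where $dM=-\sqrt{2\sigma}N^{-1}\sA_N^{-1}\sum_i\partial_s\psi_i\,dw_i$.

For $\phi\in X$, the average of $\phi$ over a translate of the mesh differs from $\av\phi$ by at most $Cn^{-5}\|\phi\|\leq C\eta^3\|\phi\|$, as one sees on its Fourier series. Since $\rho(q(m_*-s))=0$, the definitions of $q$ and $\sG$ give
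\begin{gather*}
\mu\big(q(m_*-s)\big)=-\nu(qs)+O(\eta^3)=-\av{y\nabla m_*}+O(\eta^3),\\
\rho\big(\partial_s\psi\,\Phi'(u_*)z\big)=\frac14\sum_\beta\av{gq^\beta z^\beta}=\av{y\nabla m_*}-\sA\sG v.
\end{gather*}
The terms linear in $y$ cancel. Expanding $\Phi$ and $\sA_N^{-1}$, we arrive at
\begin{equation}\label{eq:phase}
d\theta=\big[\sG v+Q(\nu,v)+\tO(\eta^3)\big]dt+dM,
\end{equation}
where
\[
Q(\nu,v)=\sA^{-1}\Big[\nu(\nabla\psi)\sG v-\nu\big(\partial_s\psi\,\Phi'(u_*)z\big)-\frac12\rho\big(\partial_s\psi\,\Phi''(u_*)z^2\big)\Big].
\]
This is a quadratic map, continuous for $\|\nu\|_*+|v|$. Replacing $(\nu,v)$ by $(\mathcal I\nu,-v)$ replaces $z$ by $\mathcal Iz$. By \eqref{eq:psi},
\begin{equation}\label{eq:odd}
Q(\mathcal I\nu,-v)=-Q(\nu,v).
\end{equation}

{\bf Step 3. First-order expansion of $\nu$.-} Let $t\geq t_N$ lie in $[jL,(j+1)L)$. Let $\theta_j$ be a point of $n^{-1}\Lambda$ nearest to $\theta((j-3)L)$. Since $n^{-1}\leq\eta$, we have $\|u^N-u_*(\cdot-\theta_j)\|=\tO(\eta)$ on $[t-4L,t]$. We apply Proposition \ref{prop:Duhamel} at $\theta_j$, with $t_0=t-2L$, and insert the result in Lemma \ref{lm:lin}. The identity $\av{\nabla[\pi_{b_*}(f^\beta)]}=0$ and \eqref{eq:chi} show that $\mathcal K(-\theta'\cdot\nabla u_*)(f)=\rho(\nabla f)\theta'+O(e^{-L})$. Hence, uniformly over the test functions $f$ which define $\|\cdot\|_*$,
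\[
\nu_{\theta_j}(t)(f)=\nu^{\rm lin}(f)+\rho(\nabla f)\theta'+\tO(\eta^2),\qquad\nu^{\rm lin}=\xi_{\theta_j}(t)+\mathcal K\big(y^{\rm lin}+e_\beta\cdot v\big)(t).
\]
The first bounds in Lemmas \ref{lm:conc} and \ref{lm:lin} give $\nu_{\theta_j}(\nabla f)=\tO(\eta)$. By Taylor's formula in $\theta$,
\[
\nu(f)=\nu^{\rm lin}(f)+\rho(\nabla f)\theta''+\tO(\eta^2),\qquad\theta''=\theta'+\theta_j-\theta(t).
\]
Taking $f=\psi$ and using $\nu(\psi)=0$, we find $\theta''=\sA^{-1}\nu^{\rm lin}(\psi)+\tO(\eta^2)$. Thus
\[
\nu=\Pi\nu^{\rm lin}+\tO(\eta^2),\qquad\text{where}\quad\Pi\nu(f)=\nu(f)+\rho(\nabla f)\sA^{-1}\nu(\psi).
\]

We split $\Pi\nu^{\rm lin}=\nu^\xi+\nu^v$. The term $\nu^\xi$ is a deterministic linear function of the path of $\xi_{\theta_j}$ on $[t-2L,t]$, and $\nu^v$ is a deterministic linear function of $v$. Both maps have norm at most $CL$. Since $\Pi$ commutes with $\mathcal I$, the first map commutes with $\mathcal I$, and $\mathcal I\nu^v=\nu^{-v}=-\nu^v$.

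{\bf Step 4. The quadratic terms average out.-} In $\nu^\xi$, replace the stationary processes by those started from $0$ at time $(j-3)L$. By \eqref{eq:c1}, this changes $\nu^\xi$ by $\tO(e^{-L})$. Let $\E_j$ be the conditional expectation given the past up to time $(j-3)L$. Under $\E_j$, the point $\theta_j$ is fixed and the restarted processes are independent.

Because $\theta_j$ is a mesh point, the labels $(x_i-\theta_j,\beta_i)$ are permuted by the reflection. The conditional law of $\nu^\xi$ is therefore invariant under $\mathcal I$, and \eqref{eq:odd} gives $\E_jQ(\nu^\xi,0)=0$. Next,
\[
Q(\nu^v,v)=Q(-\nu^v,-v)=Q(\mathcal I\nu^v,-v)=-Q(\nu^v,v),
\]
so this term vanishes. Finally, $\|\E_j\nu^\xi\|_*\leq CL\eta^3$ by the estimate on mesh averages, which controls the cross term. Consequently, the variables
\[
Z_j=\int_{jL}^{(j+1)L}Q(\nu^\xi+\nu^v,v)\,dt
\]
satisfy $|\E_jZ_j|\leq L^C\eta^3$. They are known at time $(j+1)L$. Conditionally on the past up to time $(j-3)L$, they are bounded by $L^C\eta^2$ w.o.p., and their second moments are at most $L^C$. We truncate them at $L^C\eta^2$ and apply the Azuma--Hoeffding inequality in each class of $j$ modulo $4$. Together with Step 3, this gives
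\begin{equation}\label{eq:Q}
\int_{t_N}^tQ(\nu,v)\,d\tau=\tO\big(\eta^2\sqrt t+\eta^3t\big).
\end{equation}

{\bf Step 5. The martingale.-} The bracket of $M$ has derivative $\sD_N/N$, where, by \eqref{eq:small},
\[
\sD_N=2\sigma\,\sA_N^{-1}\mu(\partial_s\psi\otimes\partial_s\psi)\,(\sA_N^{-1})^{\mathsf T}=\sD+\tO(\eta).
\]
Define $\mathcal B(t-t_N)=\sqrt N\int_{t_N}^t\sD_N^{-1/2}dM$, and continue it with the increments of $(w_1,w_2)$ if the phase is stopped. By L\'evy's theorem, $\mathcal B$ is a standard Brownian motion, independent of the past up to time $t_N$. The exponential martingale inequality gives
\[
M(t)-M(t_N)-N^{-1/2}\sD^{1/2}\mathcal B(t-t_N)=\tO\big(\eta\sqrt{t/N}\big)=\tO\big(\eta^2\sqrt t\big).
\]
Set $\theta_0=\theta(t_N)$. Since $\eta^2\sqrt t\leq\eta+\eta^3t$, \eqref{eq:phase} and \eqref{eq:Q} yield $\theta(t)-\Theta(t)=\tO(\eta+\eta^3t)$. The theorem now follows from \eqref{eq:small}.
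\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $J_0>6J_1$, we have $W\leq0$. Theorem \ref{thm:A} gives (S) for small $r$, so Theorem \ref{thm:C} applies. As $r\to0$, the grids approach the translates of the finitely many weakly stable hexagons of $\Wh$. The convergence is smooth, because all these functions lie in $\R\oplus V$. For a hexagon, the threefold symmetry makes $\sA$ and $\av{G''(u_*)\nabla u_*\otimes\nabla u_*}$ multiples of the identity. Both are positive, as $G''>0$. We conclude with Proposition \ref{prop:GD}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AN} Z.~Agathe-Nerine. Stability of wandering bumps for Hawkes processes interacting on the circle. arXiv:2307.05982.

\bibitem{BBS} R.~Ben-Yishai, R.~L.~Bar-Or and H.~Sompolinsky. Theory of orientation tuning in visual cortex. \emph{Proc. Natl. Acad. Sci. USA} 92, 1995.

\bibitem{BGP} L.~Bertini, G.~Giacomin and C.~Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probab. Theory Related Fields} 160, 2014.

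\bibitem{BF1} Y.~Burak and I.~R.~Fiete. Accurate path integration in continuous attractor network models of grid cells. \emph{PLoS Comput. Biol.} 5, 2009.

\bibitem{BF2} Y.~Burak and I.~R.~Fiete. Fundamental limits on persistent activity in networks of noisy neurons. \emph{Proc. Natl. Acad. Sci. USA} 109, 2012.

\bibitem{CCS} J.~A.~Carrillo, A.~Clini and S.~Solem. The mean field limit of stochastic differential equation systems modelling grid cells. arXiv:2112.06213.

\bibitem{CHS} J.~A.~Carrillo, H.~Holden and S.~Solem. Noise-driven bifurcations in a neural field system modelling networks of grid cells. \emph{J. Math. Biol.} 85, 2022.

\bibitem{CR} J.~A.~Carrillo and P.~Roux. Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory. arXiv:2501.06015.

\bibitem{CRS1} J.~A.~Carrillo, P.~Roux and S.~Solem. Noise-driven bifurcations in a nonlinear Fokker--Planck system describing stochastic neural fields. \emph{Physica D} 449, 2023.

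\bibitem{CRS2} J.~A.~Carrillo, P.~Roux and S.~Solem. Well-posedness and stability of a stochastic neural field in the form of a partial differential equation. arXiv:2307.08077.

\bibitem{Cl} A.~Clini. On the fluctuations of an SDE system modelling grid cells. arXiv:2302.05764.

\bibitem{CG} M.~A.~Cohen and S.~Grossberg. Absolute stability of global pattern formation and parallel memory storage by competitive neural networks. \emph{IEEE Trans. Systems Man Cybernet.} 13, 1983.

\bibitem{Co} J.~J.~Couey et al. Recurrent inhibitory circuitry as a mechanism for grid formation. \emph{Nat. Neurosci.} 16, 2013.

\bibitem{DSS} B.~Dionne, M.~Silber and A.~C.~Skeldon. Stability results for steady, spatially periodic planforms. \emph{Nonlinearity} 10, 1997.

\bibitem{Do} Y.~Dordek, D.~Soudry, R.~Meir and D.~Derdikman. Extracting grid cell characteristics from place cell inputs using non-negative principal component analysis. \emph{eLife} 5, 2016.

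\bibitem{EC} G.~B.~Ermentrout and J.~D.~Cowan. A mathematical theory of visual hallucination patterns. \emph{Biol. Cybernet.} 34, 1979.

\bibitem{HF} T.~Hafting, M.~Fyhn, S.~Molden, M.-B.~Moser and E.~I.~Moser. Microstructure of a spatial map in the entorhinal cortex. \emph{Nature} 436, 2005.

\bibitem{Ho} J.~J.~Hopfield. Neurons with graded response have collective computational properties like those of two-state neurons. \emph{Proc. Natl. Acad. Sci. USA} 81, 1984.

\bibitem{Jin} C.~Jin, R.~Ge, P.~Netrapalli, S.~M.~Kakade and M.~I.~Jordan. How to escape saddle points efficiently. \emph{Proceedings of ICML}, 2017.

\bibitem{KE} Z.~P.~Kilpatrick and B.~Ermentrout. Wandering bumps in stochastic neural fields. \emph{SIAM J. Appl. Dyn. Syst.} 12, 2013.

\bibitem{Kr} S.~N.~Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10, 1970.

\bibitem{LP} E.~Lu\c{c}on and C.~Poquet. Neural field equations and Hawkes processes: long-term stability of traveling wave profiles in the neutral case. arXiv:2507.19236.

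\bibitem{Sa} M.~R.~Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24:130--132, 1953.

\bibitem{So} B.~Sorscher, G.~C.~Mel, S.~A.~Ocko, L.~M.~Giocomo and S.~Ganguli. A unified theory for the computational and mechanistic origins of grid cells. \emph{Neuron} 111, 2023.

\end{thebibliography}

\end{document}
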